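\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Top}{\mathsf{Top}_*}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Fin}{\mathsf{Fin}_*}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Leaf}{\mathsf{Leaf}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\KD}{\mathsf{K}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
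\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cro}{\operatorname{cr}}
\DeclareMathOperator*{\colim}{colim}

\title[Uniqueness of the operad $\partial_*\Id$]{Uniqueness of the operad structure on the Goodwillie derivatives of the identity in spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Ching's operad structure on the derivatives of the identity functor in spaces is determined by its integral homology operad, and that its space of automorphisms is $GL_1(S)$. An operad structure on these derivatives is equivalent to Ching's exactly when its homology is generated in arity two. We verify this condition for the structures coming from Day convolution, from the chain rule, and from the cosimplicial pairing of Clark. We also determine, for every $N$, the moduli space of lifts of the Lie operad to spectra through arity $N$, and deduce the optimal range in which such a lift is unique.
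\end{abstract}

\maketitle

\section{Introduction}

The derivatives $\partial_*\Id$ of the identity functor on based spaces are the Spanier--Whitehead duals of the partition poset complexes \cite{Joh}, \cite{AM}. Ching \cite{Ching-thesis} made them into an operad by cutting weighted trees. We denote this operad by $\LL$. It is known as the \emph{spectral Lie operad}, since its homology is a shift of the operad for Lie algebras.

The same symmetric sequence has since been given operad structures by Day convolution \cite{Ching-day}, by a pairing of cosimplicial objects \cite{Clark}, and by the $\infty$-categorical chain rule \cite{BB-chain}. Clark \cite[Theorem 1.3]{Clark} proves that his structure agrees with $\LL$ by constructing an explicit coherent interpolation between the two. We show that agreement of this kind is forced by homology, however the operad was constructed. All operads in this paper are reduced.

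\begin{theorem}\label{thm:main-1}
Let $\cP$ be an operad in spectra whose terms are bounded below. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\cP$ is equivalent to $\LL$.
\item $H_*(\cP;\Z)\cong H_*(\LL;\Z)$ as operads of graded abelian groups.
\item For all $n$, ignoring $\Sigma_n$-actions, $\cP[n]$ is a finite wedge of copies of $S^{1-n}$ and the bar construction $\Br(\cP)[n]$ is equivalent to the sphere spectrum $S$.
\end{enumerate}
If $\cP$ and $\cP'$ satisfy these conditions, then each non-equivariant equivalence $\cP[2]\simeq\cP'[2]$ extends to an equivalence of operads, and the space of extensions is contractible. In particular $\Aut(\LL)\simeq GL_1(S)$.
\end{theorem}

The proof uses operations of high arity to rigidify those of low arity, so it is natural to ask what happens when only finitely many arities are available. For $2\leq N\leq\infty$, let $\cM_N$ be the moduli space of $N$-truncated operads in spectra whose terms are bounded below and whose homology operad is isomorphic to that of the truncation $\LL_{\leq N}$. Write $\SP^n(S)$ for the $n$-th symmetric power of the sphere spectrum.

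\begin{theorem}\label{thm:main-2}
For $2\leq N<\infty$ there is an equivalence
\[
\cM_N\simeq BGL_1(S)\times\Map\big(\SP^N(S)/\SP^{\lfloor N/2\rfloor}(S),\ \Sigma^2 sl_1(S)\big)
\]
and a bijection
\[
\pi_0\cM_N\cong\prod_{\substack{p\ \mathrm{prime}\\ N/2<p\leq N}}\big[B\Sigma_p,\ BSL_1(S)_{(p)}\big],
\]
in which every factor is infinite. If $q$ is the least prime greater than $N/2$, then every $\cP\in\cM_N$ is equivalent to $\LL$ through arity $q-1$, and some $\cP\in\cM_N$ is not equivalent to $\LL$ through arity $q$.
\end{theorem}

Thus the homological characterization fails at every finite stage. However, the exotic truncated operads are already detected by their symmetric group actions. On the symmetric sequence $\partial_*\Id$ itself, uniqueness holds with no loss of range.

\begin{theorem}\label{thm:main-3}
Let $2\leq N\leq\infty$, and let $\cP$ be an $N$-truncated operad with $\Sigma_n$-equivariant equivalences $\cP[n]\simeq\partial_n\Id$ for $n\leq N$. Then $\cP\simeq\LL_{\leq N}$ as operads if and only if $H_*(\cP;\Z)$ is generated in arity two. This condition holds, with $N=\infty$, for
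\begin{enumerate}[label=(\alph*)]
\item the Day convolution structure of \cite{Ching-day};
\item the chain rule structure of \cite{BB-chain};
\item every operad structure whose composition maps are homotopic to those of \cite{Clark}.
\end{enumerate}
\end{theorem}

The generation hypothesis cannot be dropped, or replaced by its rational version (Example \ref{ex:exotic}).

\subsection{Outline of the argument}
If $\cP$ has the homology of $\LL$, then the terms of its Koszul dual are spheres and the composition maps between them are equivalences. The Koszul dual is therefore an operad in the symmetric monoidal $\infty$-groupoid $BGL_1(S)$.

We show that $N$-truncated operads in an infinite loop space are classified by maps out of a single spectrum $\bT_N$. Regarding a tree as a graph relates $\bT_N$ to the spectrum of finite subsets of spheres, and leads to the formula
\[
\bT_N\simeq S\vee\Sigma^{-1}\big(\SP^N(S)/\SP^{\lfloor N/2\rfloor}(S)\big).
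\]
The second summand vanishes for $N=\infty$, which gives Theorem \ref{thm:main-1}. For finite $N$ it has one piece for each prime power in $(N/2,N]$. Using the Segal conjecture, we show that only the primes contribute to $\pi_0\cM_N$. A Tate construction then recovers these contributions from the underlying symmetric sequence.

\subsection{Comparison with earlier work}
The closest result to Theorem \ref{thm:main-1} is that of Blans--Heuts \cite[Theorem C]{BH}, who characterize the spectral Lie operad by the existence of a nonunital symmetric monoidal structure on its free algebra functor, or equivalently by an identification of its bar construction \emph{as a cooperad}. Those hypotheses consist of coherent data, whereas conditions (2) and (3) above involve none. Likewise, Theorem \ref{thm:main-3}(c) shows that the higher homotopies chosen in \cite{Clark} do not affect the resulting operad. We work with the standard notion of homotopy coherent operad, and do not use the formalism of $\mathbf{N}_{\mathsf{lev}}$-operads employed there.

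The comparison in Theorem \ref{thm:main-3}(a) is raised in \cite[Example 3.3]{Ching-day} and recorded as open in \cite{Clark}. For (b), Blans--Blom \cite[\S5.1]{BB-product} and Blans--Heuts \cite{BH} identify the chain rule structure with the $\infty$-categorical Koszul dual of the commutative operad; see also Malin \cite{Malin}. Ching's Koszul duality is compared with other versions by Brantner \cite{Brantner} and Espic \cite{Espic}. In case (b), therefore, we claim only a new proof, which needs no comparison of Koszul duality functors, and the uniqueness of the equivalence. We do not compare the module structures on derivatives of other functors.

\subsection{Applications and related results}
Theorem \ref{thm:invertible} classifies the operads with invertible terms and invertible composition maps in any symmetric monoidal $\infty$-category. For instance, it shows that the sphere operad of \cite{AK} is stably unique. A related vanishing theorem, for the Quillen cohomology of unital operads with constant coefficients, is due to Hoang \cite{Hoang}.

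Several steps adapt known ideas. Lemma \ref{lem:nerve} is a version of the dendroidal nerve theorem \cite{CM}, and the passage from trees to their leaves in Lemma \ref{lem:sub} follows Walde \cite{Walde}. Proposition \ref{prop:sp} combines Arnol'd's stratification of divisors by their square part \cite{Arnold} with the idempotence argument for the contractibility of the Ran space \cite{BD}; see \cite{KS} for the relation between finite subset spaces and symmetric products. The diagonal filtration in Proposition \ref{prop:day} is modelled on the calculation of the chiral operations on the dualizing sheaf in \cite{BD}.

\subsection{Conventions and notation}
We write $\Spc$, $\Top$ and $\Spt$ for the $\infty$-categories of spaces, based spaces and spectra. Limits and colimits in them are homotopy limits and colimits, and group actions are Borel actions. We write $\Map$ for mapping spaces, $\Nat$ for spectra of natural transformations, and $X^\vee$ for the Spanier--Whitehead dual of a spectrum or based space. Homology is integral unless indicated. The spectrum of units of $S$ is $gl_1(S)$, its connected cover is $sl_1(S)$, and $\mathbf{n}=\{1,\dots,n\}$. We set $\lfloor\infty/2\rfloor=\infty$.

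\subsection{Organization of the paper}
Section \ref{sec:operads} sets up trees and operads, and translates the homological hypothesis through Koszul duality. Section \ref{sec:invertible} computes $\bT_N$. Theorems \ref{thm:main-1} and \ref{thm:main-2} are proved in Section \ref{sec:moduli}, and Theorem \ref{thm:main-3} in Section \ref{sec:derivatives}.

\section{Trees, operads and Koszul duality}\label{sec:operads}

Throughout this section and the next, $2\leq N\leq\infty$.

\subsection{Categories of trees}
As in \cite{Clark}, a \emph{tree} on a nonempty finite set $I$ is a family $T$ of nonempty subsets of $I$, pairwise nested or disjoint, which contains $I$ and all singletons. Its set of \emph{leaves} is $\Lambda(T)=I$, its set of \emph{edges} is $E(T)=T$, and its set of \emph{vertices} $V(T)$ consists of the members that are not singletons. For a member $A\neq I$, let $A^+$ be the least member strictly containing $A$. For a vertex $A$, put $\ch(A)=\{C\in T: C^+=A\}$. A \emph{corolla} is a tree with one vertex. We write $c_n$ for the corolla on $\mathbf{n}$, and $\eta$ for the tree with one leaf.

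\begin{definition}
The objects of $\Leaf_N$ are the nonempty finite sets with at most $N$ elements. A morphism $f\colon I\to J$ is a family $(f(i))_{i\in I}$ of pairwise disjoint nonempty subsets of $J$. We put $f(A)=\bigcup_{i\in A}f(i)$ for $A\subseteq I$, and compose accordingly.

The objects of $\Tree_N$ are the trees with at most $N$ leaves. A morphism $f\colon T\to U$ is a morphism $\Lambda(T)\to\Lambda(U)$ in $\Leaf_N$ such that $f(A)\in U$ for all $A\in T$.
\end{definition}

Given $f\colon T\to U$ and $C\in U$, let $r_f(C)$ be the least $A\in T$ with $C\subseteq f(A)$, if there is one. We obtain functors to finite pointed sets
\[
\Lambda_+,\ E_+,\ V_+\colon\Tree_N^{\op}\longrightarrow\Fin .
\]
On leaves, $f$ sends the elements of $f(i)$ to $i$. On edges, it sends $f(A)$ to $A$ for $A\in T$. On vertices, it sends $C$ to $r_f(C)$ when this is defined and is a vertex. All other elements go to the basepoint.

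For $A\in V(T)$, each $C\in r_f^{-1}(A)$ is a union of at least two of the sets $f(A')$ with $A'\in\ch(A)$. These $C$ are thus the vertices of a tree $U_A$ on $\ch(A)$. Call $f$ \emph{inert} if every $U_A$ is a corolla, and \emph{active} if it is a bijection on leaves. Each $f$ factors as an active map followed by an inert map, uniquely up to unique isomorphism. The intermediate tree is $\{A\subseteq\Lambda(T): f(A)\in U\}$.

\subsection{Operads}
Let $\cQ_N$ be the following coloured operad in sets. Its colours are the finite sets $J$ with $2\leq|J|\leq N$. An operation $(J_1,\dots,J_r)\to J$ is a tree on $J$ together with an enumeration $A_1,\dots,A_r$ of its vertices and bijections $J_s\cong\ch(A_s)$. Composition substitutes trees into vertices. For a symmetric monoidal $\infty$-category $\mathsf{C}$, the $\infty$-category of \emph{$N$-truncated operads} is
\[
\Op_N(\mathsf{C})=\operatorname{Alg}_{\cQ_N}(\mathsf{C}).
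\]
The term of arity one is understood to be the unit. For $N=\infty$ we just say \emph{operad}.

We use the standard comparisons between models. By rectification \cite{PS}, together with \cite{Schwede} to pass to $S$-modules, $\Op_N(\Spt)$ is obtained from strict reduced $N$-truncated operads of spectra by inverting the termwise equivalences. Reduced algebras for the $\infty$-categorical composition product are regarded as operads by means of \cite{Arakawa}, \cite{CH}.

An operad in spaces is a functor $\cQ_N^{\otimes}\to\Spc$ on the category of operators which satisfies the Segal condition \cite[\S2.4.2]{HA}. The trees $U_A$ make $T\mapsto(\ch(A))_{A\in V(T)}$ into a functor $\Tree_N^{\op}\to\cQ_N^{\otimes}$ lifting $V_+$. Restricting along it gives the \emph{nerve}
\[
\nu\cO(T)\simeq\prod_{A\in V(T)}\cO[\ch(A)].
\]

\begin{lemma}\label{lem:nerve}
The functor $\nu\colon\Op_N(\Spc)\to\operatorname{Fun}(\Tree_N^{\op},\Spc)$ is fully faithful.
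\end{lemma}

\begin{proof}
Sifted colimits of operads are computed termwise, so $\nu$ preserves them. Every operad is a geometric realization of free operads. It therefore suffices to show that $\Map(\cO,\cO')\to\Map(\nu\cO,\nu\cO')$ is an equivalence when $\cO$ is free on a symmetric sequence $X$.

Let $j$ be the inclusion of the subcategory of inert maps. Regard $X$ as a presheaf on the groupoid of corollas. Its right Kan extension to the inert subcategory is $\widetilde X(T)=\prod_{A\in V(T)}X[\ch(A)]$. In the same way, $j^*\nu\cO'$ is right Kan extended from corollas. By the active--inert factorization,
\[
j_!\widetilde X(T)\simeq\coprod_{T'\supseteq T}\widetilde X(T')\simeq\prod_{A\in V(T)}\ \coprod_{U\text{ a tree on }\ch(A)}\widetilde X(U),
\]
where $T'$ runs over trees on $\Lambda(T)$. The last coproduct is the free operad evaluated on $\ch(A)$, so the canonical map $j_!\widetilde X\to\nu\cO$ is an equivalence. Hence
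\[
\Map(\nu\cO,\nu\cO')\simeq\Map(\widetilde X,j^*\nu\cO')\simeq\Map(X,\cO')\simeq\Map(\cO,\cO').\qedhere
\]
\end{proof}

\subsection{Koszul duality}\label{sec:koszul}
For an operad $\cP$ in spectra, $\Br(\cP)$ is the realization of the simplicial bar construction $\cP^{\circ\bullet}$. The $k$-th quotient of the skeletal filtration of $\Br(\cP)[n]$ is
\begin{equation}\label{eq:skeleta}
\Sigma^k\bigvee_{\lambda_0<\dots<\lambda_k}\ \bigwedge_{j=0}^{k-1}\ \bigwedge_{A\in\lambda_j}\cP\big[\{C\in\lambda_{j+1}:C\subseteq A\}\big].
\end{equation}
The wedge is over strict chains of partitions of $\mathbf{n}$ that run from the one-block partition to the discrete one.

We use the following theorem of Ching \cite{Ching-barcobar}. \emph{On operads whose terms are finite spectra there is a contravariant self-equivalence $\KD$, with $\KD\cP[n]\simeq\Br(\cP)[n]^\vee$ and $\KD\KD\cP\simeq\cP$ naturally in $\cP$.} By construction $\LL\simeq\KD\Com$, where $\Com[n]=S$. Note that $\KD\cP[2]\simeq\Sigma^{-1}\cP[2]^\vee$ naturally.

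The theorem passes to truncated operads. Let $\tau$ denote truncation and $z$ its right adjoint, extension by zero. By \eqref{eq:skeleta}, $\tau\KD$ inverts the unit $\cP\to z\tau\cP$. Hence $(\tau\KD z)^2\simeq\tau\KD\KD z\simeq\id$. We write $\KD$ for $\tau\KD z$ as well; it commutes with truncation.

\subsection{Homology operads}
Call $\cP\in\Op_N(\Spt)$ \emph{pure of slope $d$} if each $\cP[n]$ is a finite wedge of spheres of dimension $d(n-1)$. Call it \emph{binary} if the operad $H_*\cP$ is generated in arity two. By the Hurewicz theorem, purity of an operad with bounded below terms can be read off from homology.

Let $\Lie$ be the operad of abelian groups generated by an antisymmetric bracket subject to the Jacobi identity. The group $\Lie[n]$ is free of rank $(n-1)!$, and $H_*\LL[n]$ is $\mathrm{sgn}\otimes\Lie[n]$, placed in degree $1-n$ \cite{Fresse}, \cite{Ching-thesis}. So $\LL$ is pure of slope $-1$.

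\begin{lemma}\label{lem:bar}
Let $\cP$ be pure of slope $d$. The graded $\Sigma_n$-modules $H_*\Br(\cP)[n]$ depend only on the operad $H_*\cP$. Moreover, $\cP$ is binary if and only if $H_{d(n-1)+1}\Br(\cP)[n]=0$ for $3\leq n\leq N$. In particular, if $\cP$ is pure of slope $-1$ and $\KD\cP$ is pure of slope $0$, then both are binary.
\end{lemma}

\begin{proof}
Each smash product in \eqref{eq:skeleta} has free homology, concentrated in degree $d(n-1)$. So the skeletal spectral sequence has one row, which is the normalized bar complex of $H_*\cP$. The homology of this complex in simplicial degree one is the group of indecomposables of $H_*\cP[n]$. This proves the first two claims. For the last, $\Br(\cP)[n]\simeq\KD\cP[n]^\vee$ has homology only in degree $0$, and $\Br(\KD\cP)[n]\simeq\cP[n]^\vee$ only in degree $n-1$. For $n\geq3$ these degrees differ from $2-n$ and $1$, respectively.
\end{proof}

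In particular, $\LL$ is binary.

\begin{lemma}\label{lem:recognize}
Let $\mathcal{R}$ be $\Com_{\leq N}$ or $\LL_{\leq N}$. If $\cP\in\Op_N(\Spt)$ is binary and $H_*\cP\cong H_*\mathcal{R}$ as symmetric sequences, then $H_*\cP\cong H_*\mathcal{R}$ as operads.
\end{lemma}

\begin{proof}
In the first case, a generator of $H_0\cP[2]$ is commutative, and it is associative because $\Sigma_3$ acts trivially on $H_0\cP[3]$. It defines a surjection of operads $H_0\Com\to H_0\cP$, which is an isomorphism since all terms are infinite cyclic.

In the second case, an operadic shift turns $H_*\cP$ into an operad $\mathcal{A}$ of abelian groups with $\mathcal{A}[n]\cong\Lie[n]$ as $\Sigma_n$-modules. A generator of $\mathcal{A}[2]$ is antisymmetric, so its Jacobiator transforms by the sign character of $\Sigma_3$. Since $\Lie[3]$ is a lattice in the irreducible two-dimensional representation, the Jacobiator is zero. We obtain a surjection $\Lie\to\mathcal{A}$, which is an isomorphism by comparing ranks. The same argument applies to $\LL$.
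\end{proof}

\begin{proposition}\label{prop:dual}
Let $\cP\in\Op_N(\Spt)$ have finite terms. Then $H_*\cP\cong H_*\LL_{\leq N}$ as operads if and only if $H_*\KD\cP\cong H_*\Com_{\leq N}$ as operads.
\end{proposition}

\begin{proof}
Suppose one of the two isomorphisms holds. Since $\KD\LL\simeq\Com$ and $\KD\Com\simeq\LL$, the first part of Lemma \ref{lem:bar} gives the other one as an isomorphism of symmetric sequences. By the last part, $\cP$ and $\KD\cP$ are binary. Now apply Lemma \ref{lem:recognize}.
\end{proof}

\section{Invertible operads and finite subset spectra}\label{sec:invertible}

For a connective spectrum $g$, we regard $\Omega^\infty g$ as a symmetric monoidal $\infty$-groupoid. The aim of this section is to classify operads in it. Define
\[
\bT_N=\colim_{T\in\Tree_N}V(T)_+^\vee,\qquad \bX_N=\colim_{T\in\Tree_N}\Lambda(T)_+^\vee .
\]
The corolla $c_n$ and its automorphisms give a map $\kappa_n\colon\Sigma^\infty_+B\Sigma_n\to\bT_N$ for $2\leq n\leq N$. Let $\iota\colon S\to\bT_N$ be the restriction of $\kappa_2$ to a point.

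\begin{theorem}\label{thm:invertible}
There is an equivalence $\Op_N(\Omega^\infty g)\simeq\Map(\bT_N,g)$, natural in $g$ and $N$, under which $\kappa_n^*$ is evaluation in arity $n$. The map $\iota$ is the inclusion of the first summand in a splitting
\[
\bT_N\simeq S\vee\Sigma^{-1}\bX_N,\qquad\text{and}\qquad\bX_N\simeq\SP^N(S)/\SP^{\lfloor N/2\rfloor}(S).
\]
In particular, sending an operad to its underlying object of arity two is an equivalence $\Op_\infty(\Omega^\infty g)\to\Omega^\infty g$.
\end{theorem}

The proof is assembled at the end of the section.

\begin{lemma}\label{lem:graph}
There are cofibre sequences $\bT_N\to S\to\bX_N$, compatible as $N$ varies, in which the composite of $\iota$ with the first map is an equivalence.
\end{lemma}

\begin{proof}
Let $G(T)$ be the based graph with vertex set $V(T)_+$ and, for each $A\in T$, an edge $e_A$ from $A$ to $A^+$. Here an endpoint that is a singleton, or is undefined, is read as the basepoint.

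Let $f\colon T\to U$ and $C\in U$. If $C=f(A)$ with $A\in T$, then $r_f(C)=A$ and $r_f(C^+)=A^+$. Otherwise $r_f(C)=r_f(C^+)$. In these equations one side is undefined exactly when the other is. So $V_+(f)$ extends to a map $G(U)\to G(T)$ which sends $e_{f(A)}$ to $e_A$ and collapses the remaining edges. We obtain a natural cofibre sequence
\begin{equation}\label{eq:graph}
V(T)_+\longrightarrow G(T)\longrightarrow S^1\wedge E(T)_+ .
\end{equation}

For a leaf $i$, let $\ell_i$ be the loop formed by the edges $e_A$ with $i\in A$. The edges $e_A$ with $A\in V(T)$ form a spanning tree of $G(T)$, so the $\ell_i$ freely generate $\pi_1G(T)$. The map induced by $f$ sends $\ell_j$ to $\ell_i$ if $j\in f(i)$, and to the trivial loop if $j$ lies in no $f(i)$. Based connected aspherical spaces form an $\infty$-category equivalent to the category of groups. Hence $G\simeq S^1\wedge\Lambda_+$ as functors to $\Top$. Rotating and dualizing \eqref{eq:graph} now gives a natural cofibre sequence
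\[
V(T)_+^\vee\longrightarrow E(T)_+^\vee\longrightarrow\Lambda(T)_+^\vee .
\]

Edges of $T$ correspond to morphisms $\eta\to T$. So the canonical map $\Sigma^\infty_+\Tree_N(\eta,T)\to E(T)_+^\vee$ is an equivalence, and the middle term has colimit $S$. Taking colimits gives the required sequence. For $T=c_2$, the map $S\to S\vee S\vee S$ records the incidence numbers of the vertex with its three edges, which are $\pm(1,1,-1)$. The composite in the statement is their sum, $\pm1$.
\end{proof}

\subsection{Finite subsets and symmetric powers}
A functor $F$ from $\Fin$ to based simplicial sets with $F(*)=*$ has an associated spectrum $F(S)=\{F(S^m)\}_m$ \cite{BF}. This construction preserves objectwise homotopy colimits. Since $F(S^m)$ is $(m-1)$-connected, an objectwise smash product satisfies
\begin{equation}\label{eq:smash}
(F\wedge F')(S)\simeq *.
\end{equation}
Consequently $F\vee F'\to F\times F'$ induces an equivalence of spectra.

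For $Y\in\Fin$, let $\SP^n(Y)$ be the set of formal sums of at most $n$ elements of $Y\smallsetminus *$, and let $\Sub^n(Y)$ be the set of subsets of $Y\smallsetminus *$ with at most $n$ elements. They are based at $0$ and $\varnothing$. Maps act by pushing forward and discarding the basepoint. The spectrum $\SP^n(S)$ is the usual symmetric power. We write $\overline{\SP}^n=\SP^n/\SP^{n-1}$ and $\overline{\Sub}^n=\Sub^n/\Sub^{n-1}$.

\begin{lemma}\label{lem:sub}
There are equivalences $\bX_N\simeq\Sub^N(S)$, compatible as $N$ varies.
\end{lemma}

\begin{proof}
Consider $\Lambda\colon\Tree_N\to\Leaf_N$. The poset of trees on $J$ includes into the comma category $\Lambda/J$. The inclusion has a left adjoint, which sends $(T,f)$ to the tree consisting of $J$, the singletons, and the sets $f(A)$ for $A\in T$. The inclusion is therefore cofinal. The poset has a least element, so it is contractible. It follows that $\Lambda_!\Lambda^*F\simeq F$ for every $F\colon\Leaf_N\to\Spt$, and hence
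\[
\bX_N\simeq\colim_{I\in\Leaf_N}I_+^\vee .
\]

The spectrum $I_+^\vee$ is associated to the functor $Y\mapsto\Fin(I_+,Y)=Y^I$. It remains to identify the based homotopy colimit of $I\mapsto Y^I$. The unbased colimit is the nerve of the category of pairs $(I,\phi\colon I\to Y)$. Morphisms in this category preserve the set $\sigma=\phi(I)\smallsetminus *$, which gives a natural map to $\Sub^N(Y)$. For $\sigma\neq\varnothing$, the subcategory over $\sigma$ has the initial object $(\sigma,\sigma\hookrightarrow Y)$: its unique map to $(I,\phi)$ is $y\mapsto\phi^{-1}(y)$. The subcategory over $\varnothing$ is the copy of $\Leaf_N$ that is collapsed in forming the based colimit. So the based colimit is $\Sub^N(Y)$.
\end{proof}

\begin{proposition}\label{prop:sp}
There is an equivalence $\Sub^N(S)\simeq\SP^N(S)/\SP^{\lfloor N/2\rfloor}(S)$. The layer $\overline{\Sub}^n(S)$ is equivalent to $\overline{\SP}^n(S)$ for odd $n$, and to the cofibre of a map $\overline{\SP}^{n/2}(S)\to\overline{\SP}^n(S)$ for even $n$.
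\end{proposition}

\begin{proof}
Let $i,d\colon\SP^{\lfloor n/2\rfloor}\to\SP^n$ be the inclusion and the doubling map $\delta\mapsto2\delta$. Let $Z^n$ be their based homotopy coequalizer. Since $\delta$ and $2\delta$ have the same support, taking supports defines compatible maps $Z^n\to\Sub^n$. We show that these induce equivalences of spectra by comparing layers.

A formal sum of degree $n$ is uniquely of the form $\sigma+2\epsilon$ with $\sigma$ multiplicity-free. Let $F_j\subseteq\overline{\SP}^n$ consist of the basepoint and the sums with $\deg\epsilon\geq j$. This is a subfunctor. The pushforward of an element of $F_j\smallsetminus F_{j+1}$ stays outside $F_{j+1}$ exactly when no point is discarded and $\sigma$ remains multiplicity-free. Hence
\[
F_0/F_1\cong\overline{\Sub}^n,\qquad F_j/F_{j+1}\cong\overline{\Sub}^{n-2j}\wedge\overline{\SP}^j\quad(0<j<n/2).
\]
For odd $n$ we have $Z^n/Z^{n-1}=F_0$ and $F_{\lceil n/2\rceil}=*$. For even $n$, the map $\overline{\SP}^{n/2}\to\overline{\SP}^n$ induced by $i$ is trivial, and the one induced by $d$ is an isomorphism onto $F_{n/2}$. In both cases $Z^n/Z^{n-1}\simeq F_0/F_{\lceil n/2\rceil}$. By \eqref{eq:smash}, its projection to $F_0/F_1$ induces an equivalence of spectra. This proves the claim about layers. By induction, and passage to the colimit if $N=\infty$, we get $Z^N(S)\simeq\Sub^N(S)$.

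Now $Z^N(S)$ is the cofibre of $d-i$. The map $d$ is the composite
\[
\SP^{\lfloor N/2\rfloor}\xrightarrow{\ \mathrm{diag}\ }\SP^{\lfloor N/2\rfloor}\times\SP^{\lfloor N/2\rfloor}\xrightarrow{\ +\ }\SP^N,
\]
and addition restricts to $i$ on each axis. By \eqref{eq:smash}, $d\simeq2i$ on spectra. Therefore $d-i\simeq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invertible}]
The symmetric monoidal $\infty$-groupoid $\Omega^\infty g$ is the left fibration over $\Fin$ classified by $Y\mapsto\Omega^\infty(g\wedge Y)$. Pulling this functor back to $\cQ_N^\otimes$ gives an operad $\underline g$ in spaces. Every edge of a left fibration is cocartesian, so a $\cQ_N$-algebra in $\Omega^\infty g$ is simply a section over $\cQ_N^\otimes$. Equivalently, it is a map from the terminal operad to $\underline g$. By Lemma \ref{lem:nerve},
\[
\Op_N(\Omega^\infty g)\simeq\Map(*,\nu\underline g)\simeq\lim_{T\in\Tree_N^{\op}}\Omega^\infty\big(g\wedge V(T)_+\big)\simeq\Map(\bT_N,g).
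\]
Evaluation in arity $n$ is restriction to $c_n$ and its automorphisms. The splitting follows from Lemma \ref{lem:graph}, and the description of $\bX_N$ from Lemma \ref{lem:sub} and Proposition \ref{prop:sp}. In particular $\bX_\infty\simeq*$.
\end{proof}

\section{The moduli of lifts of the Lie operad}\label{sec:moduli}

We identify $BGL_1(S)=\Omega^\infty\Sigma gl_1(S)$ with the symmetric monoidal subcategory of $\Spt$ consisting of the spectra equivalent to $S$ and the equivalences between them. Thus $\Op_N(BGL_1(S))$ is the moduli space of $N$-truncated operads whose terms are equivalent to $S$ and whose composition maps are equivalences. An operad with finite terms and the homology of $\Com$ has these properties. By Proposition \ref{prop:dual}, Koszul duality gives an equivalence
\begin{equation}\label{eq:moduli}
\KD\colon\cM_N\xrightarrow{\ \sim\ }\big\{\cO\in\Op_N(BGL_1(S)) : H_0\cO\cong H_0\Com_{\leq N}\big\}
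\end{equation}
onto a union of components.

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
By Theorem \ref{thm:invertible}, evaluation in arity two is an equivalence $\Op_\infty(BGL_1(S))\simeq BGL_1(S)$. This space is connected, so it is the whole target of \eqref{eq:moduli}. Since $\KD\cP[2]\simeq\Sigma^{-1}\cP[2]^\vee$, the map $\cP\mapsto\cP[2]$ is an equivalence from $\cM_\infty$ to the space of spectra equivalent to $S^{-1}$. This proves that (2) implies (1). Passing to path spaces proves the last two assertions of the theorem.

Clearly (1) implies (2), and it implies (3) because $\KD\LL\simeq\Com$. Assume (3) and put $\cO=\KD\cP$. Then $\cO[n]\simeq S$, and $\cO$ is binary by Lemma \ref{lem:bar}. The symmetric groups act on $H_0\cO[n]\cong\Z$ by signs. So a generator $\mu$ of $H_0\cO[2]$ is commutative and associative up to sign, and any two $n$-ary monomials in $\mu$ agree up to sign. These monomials span $H_0\cO[n]$, so each of them is a generator. Hence all composition maps of $\cO$ are equivalences. Thus $\cO$ lies in the connected space $\Op_\infty(BGL_1(S))$, which gives $\cO\simeq\Com$ and $\cP\simeq\LL$.
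\end{proof}

\subsection{Steinberg summands}\label{sec:steinberg}
For the truncated case we need some classical results. Fix a prime $p$. Put $W_k=\F_p^k$ and $GL_k=GL_k(\F_p)$. Let $L(k)$ be the $p$-completion of $\Sigma^{-k}\overline{\SP}^{p^k}(S)$, with $L(-1)=*$.

\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item For $n\geq2$, the spectrum $\overline{\SP}^n(S)$ has finite homology groups, and it is $p$-locally contractible unless $n$ is a power of $p$. The spectrum $L(k)$ is $(2p^k-2-k)$-connective, hence $k$-connective. Also $L(0)=S^\wedge_p$ and $L(1)\simeq(\Sigma^\infty B\Sigma_p)_{(p)}$. See \cite{Nakaoka}, \cite{MP}.

\item The Steinberg idempotent $e_k\in\Z_{(p)}[GL_k]$ splits off from $(\Sigma^\infty_+BW_k)^\wedge_p$ a summand $M(k)\simeq L(k)\vee L(k-1)$ \cite{MP}.

\item The Steinberg module $\St_k$ over $\Z_p$ is projective and self-dual, and $e_kA\cong\St_k\otimes_{GL_k}A$ for every $\Z_p[GL_k]$-module $A$. Its $GL_k$-coinvariants are $\Z_p$ for $k\leq1$ and zero for $k\geq2$. Its coinvariants under the unipotent radical of the stabilizer of an $i$-dimensional subspace are $\St_i\otimes\St_{k-i}$. (Projective modules are determined by their characters, so these statements follow from their counterparts in characteristic zero \cite{DM}.)

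\item By the Segal conjecture \cite{AGM}, \cite{Carlsson}, the stable cohomotopy ring $\pi^0(BW_{k+})$ is $\Z\oplus(\mathfrak{a}_k\otimes\Z_p)$, where $\mathfrak{a}_k$ is the augmentation ideal of the Burnside ring of $W_k$. For $j\geq1$,
\[
\pi_j\Map(\Sigma^\infty_+BW_k,S^\wedge_p)\cong\bigoplus_{H\leq W_k}\pi_j\big(\Sigma^\infty_+B(W_k/H)\big)^\wedge_p .
\]
Both identifications are $GL_k$-equivariant.
\end{enumerate}

Write $s_p=sl_1(S)_{(p)}$. The homotopy groups of $sl_1(S)$ are finite, so $s_p$ is $p$-complete and $sl_1(S)\simeq\prod_p s_p$.

\begin{lemma}\label{lem:vanish}
For $k\geq2$ we have $[\Sigma^kL(k),\Sigma^2s_p]=0$.
\end{lemma}

\begin{proof}
The group in question is $\pi_{k-2}\Map(L(k),s_p)$.

First fix $j\geq1$. As a based space, $\Omega^\infty s_p$ is equivalent to the base component of $\Omega^\infty S^\wedge_p$. So $\pi_j\Map(\Sigma^\infty_+BW_k,s_p)$ is the $GL_k$-module displayed in (S4). The summands with $\dim H=i$ form a module induced from the stabilizer of one such $H$, which acts on $\pi_j\Sigma^\infty_+B(W_k/H)$ through $GL_{k-i}$. By (S3), applying $e_k$ to this induced module gives $(\St_i)_{GL_i}\otimes\pi_jM(k-i)$. Hence, for $k\geq1$,
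\[
\pi_j\Map(M(k),s_p)\cong\pi_jM(k)\oplus\pi_jM(k-1).
\]
These groups are finite. Let $a_k$ and $b_k$ be the orders of $\pi_j\Map(L(k),s_p)$ and $\pi_jL(k)$. By (S2) we have $a_ka_{k-1}=b_kb_{k-1}^2b_{k-2}$. Since $a_0=b_0$ and $b_{-1}=1$, induction gives $a_k=b_kb_{k-1}$. For $k\geq3$ take $j=k-2$. Then $b_k=b_{k-1}=1$ by (S1), as required.

It remains to treat $k=2$. By (S4), $[\Sigma^\infty_+BW_k,s_p]$ is the multiplicative group $1+\mathfrak{a}_k\otimes\Z_p$. Counting the fixed points of the nonzero subgroups embeds it equivariantly in $\prod_{0\neq H\leq W_k}R$, where $R=1+p\Z_p$. The embedding is $\Z_p$-linear, because its target is $p$-adically separated.

For $k=1$ the embedding is an isomorphism, since $\mathfrak{a}_1$ is generated by $p-[W_1]$, and $GL_1$ acts trivially. As $[L(0),s_p]=0$, we get $[L(1),s_p]\cong R$. For $k=2$ the target is
\[
R\otimes_{\Z_p}\big(\Z_p\oplus\Z_p[\mathbb{P}^1(\F_p)]\big)\cong R\otimes_{\Z_p}(\Z_p\oplus\Z_p\oplus\St_2),
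\]
on which $e_2$ has image isomorphic to $R$. Therefore $[M(2),s_p]\cong[L(2),s_p]\oplus R$ embeds in the finitely generated $\Z_p$-module $R$. Comparing ranks, and then orders of torsion subgroups, gives $[L(2),s_p]=0$.
\end{proof}

\subsection{The invariants in prime arity}
Let $\cP\in\cM_N$ and let $p\leq N$ be prime. Then $\KD\cP[p]$ is a sphere with a $\Sigma_p$-action that is trivial on homology, that is, an orientable stable spherical fibration over $B\Sigma_p$. We denote its $p$-localization by
\[
\xi_p(\cP)\in[B\Sigma_p,BSL_1(S)_{(p)}]=[\Sigma^\infty_+B\Sigma_p,\Sigma s_p].
\]
Note that $\xi_p(\LL_{\leq N})=0$.

\begin{lemma}\label{lem:prime}
If $p\leq N<2p$, then $\kappa_p^*\colon[\bT_N,\Sigma s_p]\to[\Sigma^\infty_+B\Sigma_p,\Sigma s_p]$ is an isomorphism.
\end{lemma}

\begin{proof}
We work $p$-locally. If $p<n<2p$, then neither $n$ nor $n/2$ is a power of $p$, so $\overline{\Sub}^n(S)\simeq*$ by Proposition \ref{prop:sp} and (S1). By Lemmas \ref{lem:graph} and \ref{lem:sub}, $\bT_p\to\bT_N$ is an equivalence. We may thus take $N=p$.

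By Theorem \ref{thm:invertible} and (S1), there is some equivalence $\bT_p\simeq S\vee\Sigma^\infty B\Sigma_p$. It suffices to show that $\kappa_p$ is surjective on $H^m(-;\F_p)$ for $m>0$. For then it is bijective in these degrees by counting dimensions, so its component $\Sigma^\infty B\Sigma_p\to\Sigma^\infty B\Sigma_p$ is an equivalence; and $[S,\Sigma s_p]=0$. Since $H^m(B\Sigma_p;\F_p)=0$ for $0<m<2p-3$, we may assume $m\geq p-1$.

We have $H^m(\bT_p;\F_p)=\lim^mF$ for the presheaf $F(T)=\F_p[V(T)]$ on $\Tree_p$. For a tree $U$ and an $\F_p[\Aut U]$-module $A$, let $R_UA$ be the coinduced presheaf, whose value on $T$ is the group of equivariant functions $\Tree_p(U,T)\to A$. As $\Aut U$ acts freely on $\Tree_p(U,T)$, we have $\lim^*R_UA=H^*(\Aut U;A)$. The map $\kappa_p^*$ is induced by the unit $F\to R_{c_p}\F_p$, whose kernel and cokernel vanish on $\eta$ and $c_p$. By the long exact sequences, it is enough to show that $\lim^mF'=0$ for $m\geq p-1$ whenever $F'$ vanishes on $\eta$ and $c_p$.

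Embed such an $F'$ in $\prod_UR_UF'(U)$, where $U$ runs over the isomorphism classes of trees other than $\eta$ and $c_p$. A $p$-cycle preserves no proper nontrivial partition of $\mathbf{p}$, so these trees have automorphism groups of order prime to $p$. Hence the product has no higher limits. None of these trees maps to $\eta$ or $c_p$, so the product again vanishes on $\eta$ and $c_p$. A noninvertible morphism of trees strictly increases the number of vertices. So if $F'$ vanishes on trees with fewer than $r$ vertices, the cokernel of the embedding vanishes on trees with fewer than $r+1$ vertices. We start with $r=1$, and every tree in $\Tree_p$ has at most $p-1$ vertices. Iterating gives an acyclic resolution of $F'$ in degrees $0,\dots,p-2$.
\end{proof}

\begin{proposition}\label{prop:classify}
For $2\leq N<\infty$ we have $\cM_N\simeq BGL_1(S)\times\Map(\bX_N,\Sigma^2sl_1(S))$, and the invariants $\xi_p$ define a bijection
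\[
\pi_0\cM_N\longrightarrow\prod_{N/2<p\leq N}[B\Sigma_p,BSL_1(S)_{(p)}].
\]
\end{proposition}

\begin{proof}
The symmetric monoidal functor $H_0$ on $BGL_1(S)$ is induced by the truncation $\Sigma gl_1(S)\to\Sigma H\Z/2$. By Theorem \ref{thm:invertible}, its effect on operads is the product map
\[
BGL_1(S)\times\Map(\bX_N,\Sigma^2gl_1(S))\longrightarrow B\Z/2\times\Map(\bX_N,\Sigma^2H\Z/2).
\]
By \eqref{eq:moduli}, $\cM_N$ is the preimage of the base component. By (S1), $\bX_N$ is $2$-connective, so the last mapping space is discrete. This gives the stated equivalence. It also shows that $\Op_N(BSL_1(S))\to\cM_N$ is a bijection on components, so
\[
\pi_0\cM_N\cong\prod_p[\bT_N,\Sigma s_p]\cong\prod_p[\bX_N,\Sigma^2s_p].
\]
The interval $(N/2,N]$ contains at most one power of $p$. If it contains none, then $\bX_N$ is $p$-locally contractible. If it contains $p^k$, then $\bX_N$ is $p$-locally $\Sigma^kL(k)$. The factor at $p$ then vanishes for $k\geq2$ by Lemma \ref{lem:vanish}, and for $k=1$ it is identified by $\xi_p$, by Lemma \ref{lem:prime}.
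\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
The two formulas follow from Proposition \ref{prop:classify} and Theorem \ref{thm:invertible}.

To see that each factor is infinite, take the spherical fibration of $m$ copies of the complex permutation representation, and restrict it to $BC_p$. The total Steenrod power multiplies its Thom class by $(1+x^{p-1})^{m(p-1)}$, where $x$ generates $H^2(BC_p;\F_p)$. These classes are distinct for distinct $m\geq0$.

Now let $\cP\in\cM_N$, put $\cO=\KD\cP$, and suppose $2p\leq N$. The two projections of $\mathbf{p}\times\mathbf{2}$ give $\Sigma_p$-equivariant composition maps
\[
\cO[p]\wedge\cO[2]^{\wedge p}\xrightarrow{\ \sim\ }\cO[\mathbf{p}\times\mathbf{2}]\xleftarrow{\ \sim\ }\cO[2]\wedge\cO[p]\wedge\cO[p].
\]
We have $\cO[2]\simeq S$, and the permutation action on $S^{\wedge p}$ is trivial because $S$ is the unit. Hence $\xi_p(\cP)=2\xi_p(\cP)$, so $\xi_p(\cP)=0$. Every prime $p<q$ satisfies $2p\leq N$. Proposition \ref{prop:classify}, applied in arity $q-1$, therefore gives $\cP_{\leq q-1}\simeq\LL_{\leq q-1}$; there is nothing to prove if $q=2$.

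Finally, $q\leq N$ by Bertrand's postulate. So some $\cP\in\cM_N$ has $\xi_q(\cP)\neq0$, and then $\cP_{\leq q}\not\simeq\LL_{\leq q}$.
\end{proof}

\section{Operad structures on the derivatives of the identity}\label{sec:derivatives}

We first show that the invariants $\xi_p$ vanish when the underlying symmetric sequence is $\partial_*\Id$. We then check the generation hypothesis in the examples.

\begin{lemma}\label{lem:tate}
Let $\cP\in\cM_N$ and let $p\leq N$ be prime. If $\cP[p]\simeq\partial_p\Id$ as spectra with $C_p$-action, then $\xi_p(\cP)=0$.
\end{lemma}

\begin{proof}
Put $Z=\Br(\cP)[p]$, a sphere with $C_p$-action dual to $\KD\cP[p]$. For $k\geq2$, the group $C_p$ freely permutes the chains in \eqref{eq:skeleta}. So the cofibre of the inclusion $\Sigma\cP[p]\to Z$ of the $1$-skeleton has a finite filtration by induced spectra. This inclusion is therefore an equivalence on Tate constructions, both before and after smashing with $H\Z$. It follows that the homomorphism
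\[
\pi_0Z^{tC_p}\longrightarrow\pi_0(H\Z\wedge Z)^{tC_p}\cong\Z/p
\]
depends, up to isomorphism, only on the $C_p$-spectrum $\cP[p]$. For $\cP=\LL$ we have $Z\simeq S$ with trivial action, and the homomorphism is surjective. Hence it is surjective for our $\cP$.

Since $Z_{hC_p}$ is connective, $\pi_0Z^{hC_p}\to\pi_0Z^{tC_p}$ is also surjective. So there is an equivariant map $S\to Z$ of degree prime to $p$, where $S$ has the trivial action. Thus $\xi_p(\cP)$ restricts to zero on $BC_p$. By transfer, restriction to a Sylow $p$-subgroup is injective in a $p$-local cohomology theory.
\end{proof}

\subsection{The Day convolution structure}
Let $\mathcal{F}$ be the $\infty$-category of reduced finitary functors $\Top\to\Spt$, with the objectwise smash product. For a finite based complex $Y$, put $R_Y=\Sigma^\infty\Map_{\Top}(Y,-)$. The functors $U_r=\Sigma^rR_{S^r}$ form a tower under the counit maps $\Sigma\Omega\to\id$. Ching \cite[\S2]{Ching-day} shows that, as functors $\mathcal{F}\to\Spt$,
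\[
\partial_n\simeq\colim_r\Nat(U_r^{\wedge n},-),
\]
and that smashing natural transformations identifies $\partial_n$ with the Day convolution power $\partial_1^{\otimes n}$. He further shows \cite[\S3]{Ching-day} that the coendomorphism operad
\[
\mathcal{D}[n]=\Nat(\partial_1,\partial_1^{\otimes n})
\]
has underlying symmetric sequence $\partial_*\Id$. By the Yoneda lemma, every exact functor $\Phi\colon\mathcal{F}\to\Spt$ satisfies
\begin{equation}\label{eq:yoneda}
\Nat(\partial_k,\Phi)\simeq\lim_r\Phi(U_r^{\wedge k}).
\end{equation}

\begin{proposition}\label{prop:day}
The operad $\mathcal{D}$ is binary.
\end{proposition}

\begin{proof}
Fix $n\geq3$. By the Hurewicz theorem, it suffices to show that $\pi_{1-n}\mathcal{D}[n]$ is spanned by operadic composites of elements of arities $n-1$ and $2$.

(I) \emph{The group $\pi_{1-n}\mathcal{D}[n]$ is spanned by composites $\theta\circ a$, with $a\in\pi_{2-n}\mathcal{D}[n-1]$ and $\theta\in\pi_{-1}\Nat(\partial_{n-1},\partial_n)$.} Evaluation on the $R_Y$ identifies colimit-preserving functors $\mathcal{F}\to\Spt$ with reduced contravariant functors from finite based complexes to spectra. Let $\Delta^n_kY\subseteq Y^{\wedge n}$ consist of the basepoint and the tuples with at most $k$ distinct coordinates. By \cite{Arone}, \cite[\S7]{Goo}, the functor $\partial_k$ corresponds to $Y\mapsto(Y^{\wedge k}/\Delta^k_{k-1}Y)^\vee$.

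Let $\Phi_k$ correspond to $Y\mapsto(\Delta^n_kY)^\vee$, so that $\Phi_0=*$. The quotient $\Delta^n_kY/\Delta^n_{k-1}Y$ is a wedge of copies of $Y^{\wedge k}/\Delta^k_{k-1}Y$, one for each partition $\lambda$ of $\mathbf{n}$ into $k$ blocks. We obtain fibre sequences
\[
\textstyle\bigvee_{|\lambda|=k}\partial_k\longrightarrow\Phi_k\longrightarrow\Phi_{k-1}\qquad(1\leq k\leq n).
\]
Write $h=\Nat(\partial_1,-)$. We have $\Phi_n(U_r)\simeq S^{-r(n-1)}$, and the maps in this tower lie in negative stems. So $h(\Phi_n)\simeq*$ by \eqref{eq:yoneda}, and the connecting map $h(\Phi_{n-1})\to\Sigma\mathcal{D}[n]$ is an equivalence. Next, $h(\Phi_{n-2})$ has a finite filtration by copies of $\mathcal{D}[k]$ with $k\leq n-2$, so it is $(3-n)$-connective. Therefore the composite
\[
\textstyle\bigvee_{|\lambda|=n-1}\partial_{n-1}\longrightarrow\Phi_{n-1}\longrightarrow\Sigma\partial_n
\]
induces a surjection on $\pi_{2-n}h$. This proves (I).

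(II) \emph{The group $\pi_{-1}\Nat(\partial_{n-1},\partial_n)$ is spanned by the maps $b\otimes\id\otimes\dots\otimes\id$ with $b\in\pi_{-1}\mathcal{D}[2]$, composed with permutations.} For $F\in\mathcal{F}$, the spectrum $F(Y_1\vee\dots\vee Y_n)$ splits as the wedge of the cross effects $\cro_JF$ over the nonempty $J\subseteq\mathbf{n}$. So $\cro_n(F^{\wedge k})$ is the wedge of the functors $\bigwedge_i\cro_{J_i}F$ over the covers $J_1\cup\dots\cup J_k=\mathbf{n}$ by nonempty sets. If two of the $J_i$ meet, the corresponding term is a smash product of two reduced functors of the same variable, and its multilinearization vanishes. Hence smashing natural transformations gives an equivalence
\[
\bigvee_{\phi\colon\mathbf{n}\twoheadrightarrow\mathbf{k}}\ \bigwedge_{i=1}^k\partial_{|\phi^{-1}(i)|}F\xrightarrow{\ \sim\ }\partial_n(F^{\wedge k}).
\]
Take $k=n-1$ and $F=U_r$. By the Freudenthal theorem the tower $\partial_1U_r$ is constant at $S$, and under \eqref{eq:yoneda} its generator is the identity of $\partial_1$. Passing to the limit gives $\bigvee_\phi\mathcal{D}[2]\simeq\Nat(\partial_{n-1},\partial_n)$, by way of the maps described in (II).

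Together, (I) and (II) give the required spanning set.
\end{proof}

\subsection{The cosimplicial structure}
A non-basepoint of the partition poset complex $\Par(n)$ is represented by a chain $\lambda_0\leq\dots\leq\lambda_k$, from the one-block partition to the discrete one, together with heights $0\leq u_1\leq\dots\leq u_k\leq1$. Up to homotopy, the composition map of \cite{Clark} along a partition $\alpha$ is dual to the \emph{levelled cut}
\[
c_\alpha\colon\Par(n)\longrightarrow\Par(\alpha)\wedge\bigwedge_{A\in\alpha}\Par(A);
\]
see \cite[Appendix A]{Clark}. If $u_j<\frac12<u_{j+1}$ and $\lambda_j=\alpha$, this map splits the chain at $\lambda_j$ and rescales $[0,\frac12]$ and $[\frac12,1]$ to $[0,1]$. Points with no representative of this form go to the basepoint.

\begin{proposition}\label{prop:clark}
An operad structure on $\{\Par(n)^\vee\}$ whose composition maps are homotopic to the duals of the $c_\alpha$ is binary.
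\end{proposition}

\begin{proof}
Let $n\geq3$. The group $H_{1-n}\Par(n)^\vee=\widetilde H^{n-1}\Par(n)$ is spanned by the classes $[\lambda]$ dual to the top cells, which are indexed by the maximal chains $\lambda=(\lambda_0<\dots<\lambda_{n-1})$. Given $\lambda$, put $\alpha=\lambda_{n-2}$. This partition has $n-1$ blocks, so the target of $c_\alpha$ is $\Par(n-1)\wedge\Par(2)$. Let $\gamma$ be the maximal chain of partitions of $\alpha$ induced by $\lambda_0<\dots<\lambda_{n-2}$, and let $\beta$ be the top cell of $\Par(2)$.

The preimage of the open cell $\gamma\times\beta$ is the subset $u_{n-2}<\frac12<u_{n-1}$ of the open cell $\lambda$, and $c_\alpha$ maps it homeomorphically onto $\gamma\times\beta$. Thus $[\lambda]=\pm c_\alpha^*([\gamma]\times[\beta])$ is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
The condition is necessary because $\LL$ is binary. Conversely, if $\cP$ is binary, then $\cP\in\cM_N$ by Lemma \ref{lem:recognize}. For $N=\infty$, apply Theorem \ref{thm:main-1}. For finite $N$, every $\xi_p(\cP)$ vanishes by Lemma \ref{lem:tate}, so $\cP\simeq\LL_{\leq N}$ by Proposition \ref{prop:classify}.

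Cases (a) and (c) are Propositions \ref{prop:day} and \ref{prop:clark}. In case (b), the chain rule of \cite{BB-chain}, applied to $\Sigma^\infty$ and $\Omega^\infty$, gives $\Br(\cP)\simeq\partial_*(\Sigma^\infty\Omega^\infty)$. Every term of the latter is $S$ by the Snaith splitting, so $\cP$ is binary by Lemma \ref{lem:bar}.
\end{proof}

\begin{example}\label{ex:exotic}
The augmentation ideal $A$ of $\Sigma^\infty_+C_2$ is a nonunital $E_\infty$-ring with underlying spectrum $S$, and $\pi_0A$ has a generator $x$ with $x^2=2x$. Since $\cQ_\infty$ has no nullary operations, $A$ defines an operad with value $A$, and trivial action, in every arity $n\geq2$. For $m\geq0$ form the termwise product
\[
\cP_m[n]=A^{\wedge m}\wedge\LL[n]\qquad(n\geq2).
\]
This is an operad structure on $\partial_*\Id$ whose partial compositions are $2^m$ times those of $\LL$. Its rational homology is generated in arity two, but the indecomposables of $H_*\cP_m[3]$ are $(\Z/2^m)^2$. So the $\cP_m$ are pairwise inequivalent, and only $\cP_0$ is equivalent to $\LL$.
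\end{example}

\end{document}
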